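\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pspot}{\mathfrak{p}}
\newcommand{\md}{/\!\!/}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
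\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}

\title[Purity for twisted Witt groups]{Purity for twisted Witt groups\\ of Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a division algebra of arbitrary degree with a symplectic
involution, in characteristic different from~$2$. A quadratic form over
the function field of the Severi--Brauer variety of $D$ is shown to come
from a skew-hermitian form over $D$, up to Witt equivalence, if and only
if its twisted residues in codimension one vanish. The same holds for
involutions of every type. We also compute the cohomology of the whole
twisted Gersten--Witt complex of the Severi--Brauer variety in terms of
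the Witt groups of $D$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D$ be a central division algebra of degree $n$ with a symplectic
involution $\sigma$, over a field $k$ of characteristic different
from~$2$. Let $X$ be its Severi--Brauer variety and $F=k(X)$. Building
on work of Karpenko \cite{Kar1} and Pumpl\"un \cite{Pum},
Qu\'eguiner-Mathieu and Tignol \cite[Theorem~3.3]{QT} obtained an
isomorphism
\begin{equation}\label{eq:QT}
 M\colon W^-(D,\sigma)\overset{\sim}{\lra}W(X,\LL),
\end{equation}
where $\LL$ is a generator of $\Pic(X)$. Thus a Witt class over $F$
comes from $D$ when it extends to an $\LL$-valued bilinear space over
the whole of $X$. We strengthen this theorem in two steps.

The first step, in Sections~\ref{sec:small} to~\ref{sec:purity}, shows
that an extension in codimension one is enough: for every $n$, the
sequence
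\begin{equation}\label{eq:purity}
 0\lra W^-(D,\sigma)\lra W(F,\LL)\overset{\delta}{\lra}
 \bigoplus_{\pspot\in X^{(1)}}W(k(\pspot))
\end{equation}
is exact; see Theorem~\ref{thm:purity}. Here $\delta$ is given by the
second residue maps, computed with local generators of $\LL$. In view of
\eqref{eq:QT}, this means that $W(X,\LL)$ satisfies purity.
Theorem~\ref{thm:purity} also covers hermitian forms over $(D,\sigma)$
and forms over algebras with unitary involution, with $X$ replaced by a
twisted Grassmannian or a Weil transfer.

The injectivity in \eqref{eq:purity} is Karpenko's theorem, whose
unitary version \cite{Kar2} we use. The new assertion is the exactness
in the middle. For $n=2$ it is part of \cite[Theorem~6.1]{QT}, and it
goes back to Parimala \cite{Par} and Pfister \cite{Pf}. For $n=4$ it
follows from \eqref{eq:QT} and the purity theorem of Balmer and Walter
in low dimension \cite{BW}. That theorem no longer applies for $n\geq8$.
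Indeed, the untwisted analogue of \eqref{eq:purity}, which holds for
conics, fails in degree $16$; see the remark in
Section~\ref{sec:purity}.

The second step, in Section~\ref{sec:higher}, continues
\eqref{eq:purity} to the right. The map $\delta$ is the first
differential of the Gersten--Witt complex of $(X,\LL)$, whose cohomology
is that of the twisted Witt sheaf $\bW(\LL)$. For conics, this
cohomology is described by the five-term exact sequence
\cite[(1.3)]{QT}. In all the other cases, we prove for $0\leq p\leq n-1$
that
\begin{equation}\label{eq:higher}
 H^p(X,\bW(\LL))\simeq
 \begin{cases}
  W^-(D,\sigma)&\text{if $p=0$ or $p=n-1$},\\
  \{h\in W^+(D,\sigma)\mid 4h=0\}&\text{if $p\equiv1\bmod4$},\\
  W^+(D,\sigma)/4W^+(D,\sigma)&\text{if $p\equiv2\bmod4$},\\
  0&\text{otherwise};
 \end{cases}
\end{equation}
see Theorem~\ref{thm:higher}.

Both results are reduced to the quaternion case by
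Theorem~\ref{thm:descent}, which says that hermitian Witt sheaves
satisfy cohomological descent along the variety that reduces the index
to~$2$. Its proof uses the stable Adams operation of Fasel and Haution
\cite{FH}. The idea of lifting $\psi^3-1$ through the Postnikov tower of
Witt theory and iterating the lift is due to Bachmann and Hopkins
\cite{BH}. Modulo~$8$, these iterates act on the cohomology of the Witt
sheaf. They move an unramified class to a codimension so high that it
extends to a global class, and a computation in the split case shows
that no information is lost. Semiorthogonal decompositions are used as
in the work of Walter \cite{Wal} and Xie \cite{Xie}, and the reduction
to unitary involutions follows the pattern of \cite{Kar2}.

\subsection*{Notation}
The field $k$ has characteristic different from~$2$. We let $A$ be a
central simple algebra of degree $n\geq2$ over $K$, with an involution
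$\sigma$ such that $K^\sigma=k$. Thus $K=k$ (first kind) or $K$ is a
quadratic \'etale $k$-algebra (second kind). For $\varepsilon=\pm1$, put
$\Sym^\varepsilon=\{a\in A\mid\sigma(a)=\varepsilon a\}$. The
\emph{type} of $(\sigma,\varepsilon)$ is orthogonal, symplectic or
unitary according as $\dim_k\Sym^\varepsilon$ is $n(n+1)/2$, $n(n-1)/2$
or $n^2$. For involutions of the first kind we assume $n$ is even, which
is automatic if $A$ is not split. In the symplectic type we assume
$n\geq4$. By a \emph{function field} we mean that of a smooth connected
$k$-variety. We refer to \cite{Sch} for forms over fields and to
\cite{Bal} for triangular Witt groups.

\section{Algebras of small index}
\label{sec:small}

We first extend the map $M$ to all types. Let
$V\subset\PP(\Sym^\varepsilon)$ be the variety of elements of reduced
rank~$1$, or of reduced rank~$2$ in the symplectic type. According as
the type is orthogonal, symplectic or unitary, $V$ is the Severi--Brauer
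variety of $A$, the variety of left ideals of reduced dimension~$2$, or
the Weil transfer of the Severi--Brauer variety. Over a separable
closure its embedding is that of Veronese, Pl\"ucker or Segre. Put
\[
 \LL=\OO_V(-1)\subset A\otimes_k\OO_V\quad\text{and}\quad \T=A\cdot\LL.
\]
The $\varepsilon$-symmetric part of $\T\cap\sigma(\T)$ is $\LL$. Hence,
for an $\varepsilon$-hermitian space $(P,h)$ over $A$, the bundle
$P\otimes_A\T$ carries the $\LL$-valued symmetric form
\[
 (x\otimes t,\,x'\otimes t')\longmapsto
 \tfrac12\bigl(u+\varepsilon\sigma(u)\bigr),
 \quad\text{where } u=\sigma(t)h(x,x')t'.
\]
It is nonsingular, as one sees in the split case. The construction works
over any smooth base $S$ and gives homomorphisms
\[
 M\colon W^\varepsilon(A_S,\sigma)\lra W(V\times S,\LL).
\]
For $\sigma$ symplectic and $\varepsilon=-1$ this is the map
\eqref{eq:QT}. Scaling $\sigma$ and the forms by a symmetric or
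skew-symmetric unit does not change $V$, $\LL$ or $M$, up to
isomorphism.

We say that $A$ has \emph{small index} if $A\simeq M_r(\Delta)$, where
$\Delta$ is a quaternion algebra, possibly split (first kind), or
$\Delta=K$ (second kind). Let $Z$ be the variety of left ideals of
reduced dimension~$2$ in the first case, and let $Z=V$ in the second.
For a field extension $\ell/k$, the algebra $A_\ell$ has small index if
and only if $Z(\ell)\neq\varnothing$.

\begin{lem}\label{lem:small}
If $A$ has small index, then $M$ induces an isomorphism
$W^\varepsilon(A,\sigma)\simeq H^0(V,\bW(\LL))$. In the symplectic type,
$V$ moreover contains an open affine space, whose complement is a
divisor at the generic points of which $A$ splits.
\end{lem}

\begin{proof}
After scaling, $\sigma$ is conjugate transposition on $M_r(\Delta)$,
with $\varepsilon=-1$ in the orthogonal type and $\varepsilon=1$
otherwise. Write the points of $V$ as matrices $(x_{ij})$.

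In the orthogonal type, the open subset $x_{11}\neq0$ is a vector bundle
over the conic $C$ of $\Delta$, and its complement has codimension at
least~$2$. Restriction therefore gives
$H^0(V,\bW(\LL))\simeq H^0(C,\bW(\LL))$, and Morita equivalence reduces
us to $r=1$. This case is \cite[Theorem~6.1]{QT} if $\Delta$ is a
division algebra. Otherwise it is the equality $H^0(\PP^1,\bW)=W(k)$.

In the other types we have $r\geq2$. The open subset $x_{11}\neq0$
consists of the matrices $(\overline{v_i}v_j)$ with $v_1=1$. It is the
affine space $\Delta^{r-1}$, and $x_{11}$ trivializes $\LL$ on it. Hence
every element of $H^0(V,\bW(\LL))$ restricts to a constant $q\in W(k)$.
Each component of the divisor $x_{11}=0$ meets the chart $x_{22}=1$,
where its equation is $n_\Delta(v_1)=0$, with $n_\Delta$ the norm form.
This proves the last assertion. It also shows that $q$ extends if and
only if it is hyperbolic at the generic points of the cone $n_\Delta=0$,
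that is, if and only if $q\in n_\Delta W(k)$. At the point
$v=(1,0,\dots,0)$, the map $M$ sends a hermitian form over $\Delta$ to
its trace form. By Jacobson's theorem \cite[Section~10.1]{Sch}, this is
an isomorphism onto $n_\Delta W(k)$.
\end{proof}

\section{Sheaves of spectra and an Adams operation}
\label{sec:sheaves}

\subsection{Local sheaves}
A \emph{sheaf} will mean a Nisnevich sheaf of spectra on the category of
smooth $k$-schemes. Abelian sheaves are placed in degree~$0$. We write
$\pi_iE$ for the homotopy sheaves, $\tau_{\geq a}$ and $\tau_{\leq a}$
for the truncations, and $E\leq a$ (resp.\ $E\geq a$) if $\pi_iE=0$ for
$i>a$ (resp.\ $i<a$). The cofiber of multiplication by an integer $r$ is
denoted by $E\md r$; it is the smash product of $E$ with a Moore
spectrum. For a smooth scheme $S$ we put $E^S=E(S\times-)$. A property
holds \emph{over $S$} if it holds for the restriction to smooth
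$S$-schemes. Sheaves are evaluated on schemes over function fields by
passing to the colimit.

A sheaf is \emph{invariant} if $E\simeq E^{\mathbb A^1}$. We use two
theorems of Morel \cite[Section~6]{Mor} (see also \cite{CHK}, and
\cite{HK} for finite fields). First, the homotopy sheaves and
truncations of an invariant sheaf are invariant. Second, an invariant
abelian sheaf is resolved by its Cousin complex. In particular its
sections inject into those over the generic points, so statements on
kernels and cokernels can be checked on function fields.

For a smooth variety $Y$, put
\[
 \Lambda_YE=\operatorname*{holim}_{[j]}E^{Y^{j+1}}
 \quad\text{and}\quad
 \Gamma_YE=\operatorname{fiber}(E\to\Lambda_YE).
\]
We say that $E$ is \emph{$Y$-local} if $\Gamma_YE=0$. The \v Cech nerve
of $Y$ is equivalent to the subsheaf of the point formed by the schemes
that locally map to $Y$. This yields the following properties.
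\begin{enumerate}[(a)]
\item The functors $\Lambda_Y$ and $\Gamma_Y$ are exact, and they
 preserve invariance and the condition $E\leq a$. The sheaf $\Lambda_YE$
 is $Y$-local, and $\Gamma_YE$ vanishes over every smooth scheme that
 maps to $Y$.
\item If $E\leq a$ over $Y$, then $\Lambda_YE\leq a$. In particular
 $\Lambda_YE=0$ if $E$ vanishes over $Y$.
\item If $Y$ has a point over every residue field of a smooth variety
 $Y'$, then the sheaves $E^{Y'}$ and all $Y'$-local sheaves are
 $Y$-local.
\end{enumerate}
If $E$ is bounded above, each $\pi_i\Lambda_YE$ involves only finitely
many powers of $Y$. Hence $\Lambda_Y$ and $\Gamma_Y$ then commute with
scalar extension to function fields.

\subsection{Witt sheaves}
Let $\sL$ be the invariant sheaf of ring spectra obtained from hermitian
$K$-theory by inverting the Hopf element \cite{Schl}. The spectrum
$\sL(S)$ has homotopy groups $\pi_{-i}=W^i(S)$. The homotopy sheaves of
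$\sL$ are $\bW$ in degrees divisible by~$4$, and $0$ otherwise. The
cohomology of $\bW$ and of its twists is computed by the Gersten--Witt
complexes \cite{BGPW}.

For a line bundle $\LL$ on $Y$, let $\widetilde Y$ be the complement of
its zero section, and put
\[
 E^{Y,\LL}=\operatorname{cofiber}(E^Y\to E^{\widetilde Y}).
\]
This sheaf is $Y$-local. As $\LL$ is canonically trivial on
$\widetilde Y$, pull-back defines a map
\begin{equation}\label{eq:torsor}
 W^i(Y)\oplus W^i(Y,\LL)\lra W^i(\widetilde Y).
\end{equation}
It is bijective, by Mayer--Vietoris and the computation of the Witt
groups of Laurent extensions. The same holds for the cohomology of
$\bW$. Therefore $\sL^{Y,\LL}(S)$ and $\bW^{Y,\LL}(S)$ have homotopy
groups $W^i(Y\times S,\LL)$ and $H^i(Y\times S,\bW(\LL))$ in degree
$-i$.

Let $\bW_A^\varepsilon$ be the abelian sheaf associated with
$S\mapsto W^\varepsilon(A_S,\sigma)$. The derived hermitian Witt groups
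satisfy localization, excision, homotopy invariance and d\'evissage
\cite{Gil,Schl}. It follows that $\bW_A^\varepsilon$ is a homotopy sheaf
of an invariant sheaf, hence is invariant, and that it is resolved by
the hermitian Gersten--Witt complex; see also \cite{GP}. Comparing these
complexes for $\mathbb A^1$ and $\Gm=\Spec k[t,t^{-1}]$ over function
fields, we get an equivalence
\begin{equation}\label{eq:Laurent}
 (1,\qf{-t})\colon\bW_A^\varepsilon\oplus\bW_A^\varepsilon
 \overset{\sim}{\lra}(\bW_A^\varepsilon)^{\Gm}.
\end{equation}

\begin{lem}\label{lem:transfer}
Let $\ell/k$ be a finite separable extension over which
$\Gamma_Y\bW_A^\varepsilon$ vanishes, and let $s\colon\ell\to k$ be a
nonzero linear map. Then $s_*W(\ell)$ annihilates the homotopy sheaves
of\/ $\Gamma_Y\bW_A^\varepsilon$.
\end{lem}

\begin{proof}
Finite direct images are exact in the Nisnevich topology, so
$(\bW_A^\varepsilon)^{\Spec\ell}$ is the abelian sheaf associated with
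$S\mapsto W^\varepsilon(A_{S_\ell},\sigma)$. By Frobenius reciprocity,
multiplication by $s_*(q)$ factors through this sheaf, and $\Gamma_Y$
kills it by hypothesis.
\end{proof}

\subsection{The operation}
In this subsection $\sL$ and $\bW$ are localized at the prime~$2$, which
does not affect their cofibers modulo~$8$. Fasel and Haution
\cite[Section~5]{FH} construct a stable third Adams operation on
hermitian $K$-theory. It induces a ring endomorphism $\psi$ of $\sL$
with the following properties.
\begin{enumerate}[(i)]
\item For a symmetric bilinear space $y$ over $S$, we have
 $\psi(y)=y^3-3y\,\lambda^2y+3\lambda^3y$ in $W(S)_{(2)}$. In particular
 $\psi$ is the identity on the Witt ring of a field.
\item It multiplies the periodicity element in $\pi_4$ by $9$ (see also
 \cite[Theorem~3.1 and Remark~3.2]{BH}). Hence it acts on $\pi_{4i}\sL$
 as multiplication by $9^i$.
\end{enumerate}
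For $j\geq0$, put $\Theta_j=\prod_{i=0}^{j-1}(\psi-9^i)$.

\begin{prop}\label{prop:P}
There exist a lift $\varphi\colon\tau_{\geq0}\sL\to\tau_{\geq4j}\sL$ of
$\Theta_j$ and a map $P$ such that the following diagram commutes up to
homotopy:
\[
 \xymatrix@C=3em{
 (\tau_{\geq0}\sL)\md8\ar[r]^{\varphi}\ar[d]&(\tau_{\geq4j}\sL)\md8\ar[d]\\
 \bW\md8\ar[r]^{P}&\bW[4j]\md8\rlap{.}}
\]
\end{prop}

\begin{proof}
A map from a sheaf $E\geq a$ to $\bW[a]$ is determined by its effect on
$\pi_a$. Hence $\psi-9^i$ lifts to a map
$\varphi_i\colon\tau_{\geq4i}\sL\to\tau_{\geq4i+4}\sL$, and the
composition
\[
 \tau_{\geq4i+4}\sL\lra\tau_{\geq4i}\sL\overset{\varphi_i}{\lra}
 \tau_{\geq4i+4}\sL\lra\bW[4i+4]
\]
is $9^{i+1}-9^i=8\cdot9^i$ times the canonical map. The identity of the
Moore spectrum modulo~$8$ has order~$8$, so this composition becomes
null after applying $\md8$. Therefore $\varphi_i$ induces a map
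$\bW[4i]\md8\to\bW[4i+4]\md8$. Now compose these maps for $0\leq i<j$.
\end{proof}

\section{Descent for hermitian Witt sheaves}
\label{sec:descent}

Recall that $Z$ has a point over a field exactly when $A$ acquires small
index. This section is devoted to the following result.

\begin{thm}\label{thm:descent}
The sheaf\/ $\bW_A^\varepsilon$ is $Z$-local.
\end{thm}

The essential case is the one where $K$ is a quadratic field extension
and $n=2m$ is a power of~$2$. We assume this in the next three
subsections. We write $Y$ for $V=Z$, so $\dim Y=4m-2$, and $\bU$ for
$\bW_A^\varepsilon$. By Morita theory, $\bU$ depends up to isomorphism
only on the Brauer class of $A$. Put
\[
 \sK=\sL^{Y,\LL}\quad\text{and}\quad\sH=\bW^{Y,\LL}.
\]

\subsection{Witt groups of the Weil transfer}

\begin{lem}\label{lem:sod}
The odd homotopy sheaves of\/ $\sK$ vanish. Each even one is isomorphic
to $\bU_1\oplus\dots\oplus\bU_m$, where $\bU_i$ is the Witt sheaf of a
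unitary involution on $A^{\otimes(2i-1)}$. In particular
$\bU_1\simeq\bU$.
\end{lem}

\begin{proof}
Over a separable closure, $Y=\PP^{n-1}\times\PP^{n-1}$ and
$\LL=\OO(-1,-1)$. The variety $Y_K$ is the product of the Severi--Brauer
varieties of $A$ and of its conjugate, which is isomorphic to
$A^{\mathrm{op}}$. Tensor powers of the two tautological bundles and of
their duals give, for all $a,b\in\mathbb Z$, a bundle on $Y_K$ that is
geometrically a sum of copies of $\OO(-a,-b)$. Let $\E_{a,b}$ be its
direct image on $Y$.

Let $S$ be smooth and affine, and let $1-m\leq a,b\leq m$. By
Beilinson's theorem \cite{Bei}, applied after a finite Galois extension,
the $\E_{a,b}$ generate $D^b(Y\times S)$ as a thick subcategory and have
no higher extensions between them. Moreover
$\Hom(\E_{a,b},\E_{a',b'})=0$ if $a+b<a'+b'$, or if $a+b=a'+b'$ and
$\{a,b\}\neq\{a',b'\}$. We thus get a semiorthogonal decomposition in
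three parts, defined by $a+b<1$, $a+b=1$ and $a+b>1$. The duality with
values in $\LL$ acts on indices by $(a,b)\mapsto(1-a,1-b)$. It preserves
the middle part and exchanges the other two. By localization and
additivity \cite{Bal,Schl,Wal}, the middle part has the same Witt groups
as $(Y\times S,\LL)$.

The middle part is the orthogonal sum of the subcategories generated by
the $\E_{i,1-i}$, for $1\leq i\leq m$. The endomorphism algebra of
$\E_{i,1-i}$ on $Y$ is central simple over $K$, and Brauer-equivalent to
$A^{\otimes(2i-1)}$ up to passing to the opposite algebra. The duality
preserves the category of direct summands of sums of copies of
$\E_{i,1-i}$. Since it exchanges $\OO(-i,i-1)$ and $\OO(i-1,-i)$, it is
of the second kind. This gives the even Witt groups. The odd ones vanish
over fields by semisimplicity, hence the odd homotopy sheaves vanish by
invariance.
\end{proof}

\subsection{Action of the Adams operation}
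We localize at~$2$. The operation $\Theta=\Theta_{m-1}$ then acts on
$\sK$, hence on $\pi_0\sK$.

\begin{lem}\label{lem:odd}
The composition
$\bU_1\to\pi_0\sK\xrightarrow{\Theta}\pi_0\sK\to\bU_1$ is multiplication
by an odd integer.
\end{lem}

\begin{proof}
We show this on each function field $\ell$, for an integer depending
only on $m$. If $K\otimes\ell$ is not a field, then $\bU_1(\ell)=0$. We
may thus assume that $K\otimes\ell=\ell(\sqrt d)$ is a field. By
Karpenko's theorem \cite{Kar2}, the map $\bU_1(\ell)\to\bU_1(\ell(Y))$
is injective. We may therefore also assume that $A_\ell$ is split.

The line bundle $x=\OO(-1,0)$ on $Y_{\ell(\sqrt d)}$ has norm $\LL$, so
it becomes a hermitian line bundle over $\widetilde Y_\ell$, with
$\overline x\simeq x^{-1}$. Let $t_a\in W(\widetilde Y_\ell)$ be the
class of the rank~$2$ bilinear space obtained from $x^a$ by taking the
trace from $\ell(\sqrt d)$ to $\ell$. In the decomposition
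\eqref{eq:torsor}, the $t_{2i}$ lie in $W(Y_\ell)$ and the $t_{2i-1}$
lie in $W(Y_\ell,\LL)$. The bundle underlying $t_{2i-1}$ is the direct
image of $\OO(-i,i-1)$. Hence, for $1\leq i\leq m$,
\[
 \bU_i(\ell)=W(\ell)\,t_{2i-1}.
\]
The tensor product over $\ell$ of $x^a$ and $x^b$ is the sum of
$x^a\otimes x^b$ and $x^a\otimes\overline x^{\,b}$. Moreover
$\lambda^2t_a=\qf{-d}$, and multiplication by $\sqrt d$ shows that
$\qf{-d}t_a=t_a$. Therefore
\begin{equation}\label{eq:cheb}
 t_{-a}=t_a,\qquad t_at_b=t_{a+b}+t_{a-b},\qquad
 \psi(t_a)=t_a^3-3t_a=t_{3a}.
\end{equation}

Let $z=t_2-t_0\in W(Y_\ell)$. The square of a hermitian line over a
field is trivial, so $z$ vanishes at the generic point and lifts to
$\tau_{\geq4}\sL$. Then $z^m$ lifts to $\tau_{\geq4m}\sL$, and
$\dim Y<4m$ forces $z^m=0$. From \eqref{eq:cheb} we get
$\psi(t_1)=t_1(1+z)$ and $\psi(z)=z(3+z)^2$. Hence the elements
$e_j=t_1z^j$ satisfy
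\[
 \psi(e_j)=e_j(1+z)(3+z)^{2j}
 =9^je_j+(9^j+2j\,3^{2j-1})\,e_{j+1}+\cdots.
\]
The coefficient of $e_{j+1}$ is odd, whereas $9^{j+1}-9^j$ is even. By
induction, $\Theta_j(e_0)$ is an integral combination of
$e_j,e_{j+1},\dots$ in which $e_j$ has an odd coefficient. As $e_m=0$,
we get $\Theta(t_1)=c\,e_{m-1}$ with $c$ odd.

Finally, expand $e_{m-1}$ in terms of $t_1,t_3,\dots,t_{2m-1}$ by
\eqref{eq:cheb}. The coefficient of $t_1$ is the coefficient of $T$ in
$(T+T^{-1})(T-T^{-1})^{n-2}$. It is congruent modulo~$2$ to
$\binom{n-1}{m}$, which is odd because $n$ is a power of~$2$. Since
$\Theta$ is $W(\ell)$-linear, the lemma follows.
\end{proof}

\subsection{Descent modulo $8$}

\begin{prop}\label{prop:mod8}
We have $\Gamma_Y(\bU\md8)=0$.
\end{prop}

\begin{proof}
We may still localize at $2$. Let
$\iota\colon\pi_0\sK\to\tau_{\leq0}\sK$ be the canonical map. We first
show that
\begin{equation}\label{eq:key}
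 \iota\circ\Theta\colon(\pi_0\sK)\md8\lra(\tau_{\leq0}\sK)\md8
\end{equation}
factors through the $Y$-local sheaf $\sH\md8$.

Put $\sK_a=(\tau_{\geq a}\sL)^{Y,\LL}$. By the bound on cohomological
dimension over function fields, $\sH$ lies in degrees $[2-4m,0]$, and
$\sK_{4m}\geq2$. Hence $\sK_{4m-4}\to\sH[4m-4]$ is an equivalence on
$\tau_{\leq0}$. It follows that $\sK_{4m-4}\to\tau_{\leq0}\sK$ factors
through a map $\rho\colon\sH[4m-4]\to\tau_{\leq0}\sK$. On the other hand
$\tau_{\geq0}\sK=\tau_{\geq0}\sK_0$, and the map from this sheaf to
$\sH\leq0$ factors through $\pi_0\sK$. Proposition~\ref{prop:P} now
gives a commutative diagram
\[
 \xymatrix@C=2em{
 (\tau_{\geq0}\sK)\md8\ar[r]\ar[d]&\sK_0\md8\ar[r]^-{\varphi}\ar[d]&
 \sK_{4m-4}\md8\ar[r]\ar[d]&\sK\md8\ar[d]\\
 (\pi_0\sK)\md8\ar[r]&\sH\md8\ar[r]^-{P}&
 \sH[4m-4]\md8\ar[r]^-{\rho}&(\tau_{\leq0}\sK)\md8\rlap{.}}
\]
The upper row is induced by $\Theta$. So the lower row and
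\eqref{eq:key} agree after composition with the left vertical map. The
fiber of that map is $\geq2$, while $(\tau_{\leq0}\sK)\md8\leq1$.
Therefore the lower row is homotopic to \eqref{eq:key}, as claimed.

Consequently $\Gamma_Y$ kills the map \eqref{eq:key}. The fiber of
$\iota$ is $(\tau_{\leq-2}\sK)[-1]$, by Lemma~\ref{lem:sod}. Hence the
endomorphism $\Theta$ of $\Gamma_Y((\pi_0\sK)\md8)$ factors through
\[
 R=\Gamma_Y\bigl((\tau_{\leq-2}\sK)\md8\bigr)[-1].
\]
By Lemma~\ref{lem:odd}, it follows that $\Gamma_Y(\bU\md8)$ is a retract
of $R$.

Consider all the algebras of degree $n$ that are Brauer-equivalent to an
odd power of $A$. They have the same splitting fields, so they define
the same functor $\Gamma_Y$, and the argument above applies to each of
them. Suppose that $\Gamma_Y(\bU'\md8)\leq a$ for all their unitary Witt
sheaves $\bU'$; this holds for $a=1$. By Lemma~\ref{lem:sod}, the
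homotopy sheaves of $\tau_{\leq-2}\sK$ are sums of such $\bU'$. Using
finitely many stages of the Postnikov tower, and property~(a) for the
remainder, we obtain $R\leq a-3$. Our assumption thus holds with $a-3$
in place of $a$. By induction it holds for every $a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}
\emph{Second kind, $n$ a power of $2$.} If $K$ is not a field, the Witt
sheaf is zero. Otherwise, Proposition~\ref{prop:mod8} shows that $2$ is
invertible on the homotopy sheaves of $\Gamma_Y\bU$. It remains to see
that their annihilator $J\subset W(k)$ contains a power of~$2$. A prime
ideal of $W(k)$ not containing $2$ is the kernel of a signature, or of
its reduction modulo an odd prime. So it suffices to find, for each
ordering of $k$, an element of $J$ whose signature is a power of~$2$.

The real closure of the ordering either contains $K$, or has an
algebraically closed compositum with $K$, in which case it carries a
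point of $Y$. In both cases it contains a finite extension $\ell$ of $k$
over which $\Gamma_Y\bU$ vanishes. For each other extension of the
ordering to $\ell$, choose $a_i\in\ell$ that is negative there and
positive in the given real closure. By Knebusch's trace formula, the
signature of $(\Tr_{\ell/k})_*\bigl(\bigotimes_i\qf{1,a_i}\bigr)$ is a
power of~$2$. This element lies in $J$ by Lemma~\ref{lem:transfer}.

\smallskip
\emph{Second kind, $n$ arbitrary.} Take a finite Galois extension of $k$
that contains $K$ and splits $A$, and let $\ell$ be the fixed field of a
Sylow $2$-subgroup. The index of $A_\ell$ is a power of~$2$. Since
$\Gamma_Z\bW_A^\varepsilon$ depends only on the Brauer class, it
vanishes over $\ell$ by the previous case. As $[\ell:k]$ is odd, there
is a linear map $s$ with $s_*(1)=1$, and Lemma~\ref{lem:transfer}
applies.

\smallskip
\emph{First kind.} The sheaf $G=\Gamma_Z\bW_A^\varepsilon$ is invariant.
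Replacing $k$ by a function field, it suffices to show that every
$c\in\pi_iG(k)$ is zero. Over $k(t)$, consider
$B=A\otimes_kk(\sqrt t)$ with the unitary involution extending $\sigma$.
Scalar extension and half the trace give maps
\[
 \bW_A^\varepsilon\lra\bW_B^\varepsilon\lra\bW_A^\varepsilon
\]
whose composition is multiplication by $\qf{1,-t}$. Over an extension of
$k(t)$ that splits $B$, the index of $A$ is at most~$2$. By the previous
case and property~(c), the sheaf $\bW_B^\varepsilon$ is therefore
$Z$-local. Hence $\qf{1,-t}c\in\pi_i(G(\Gm))$ vanishes over $k(t)$, so it
vanishes on a nonempty open subset $O\subset\Gm$. By Mayer--Vietoris for
the cover of $\mathbb A^1$ by $\Gm$ and $O\cup\{0\}$, it extends to
$\mathbb A^1$. It is thus constant, and \eqref{eq:Laurent} gives $c=0$.
\qed

\section{Purity}
\label{sec:purity}

We can now remove the hypothesis on the index from
Lemma~\ref{lem:small}. The sequence \eqref{eq:purity} is the case of the
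next theorem where $\sigma$ is symplectic and $\varepsilon=-1$.

\begin{thm}\label{thm:purity}
For $(A,\sigma,\varepsilon)$ of any type and any index, the map $M$
yields an exact sequence
\[
 0\lra W^\varepsilon(A,\sigma)\lra W(k(V),\LL)\overset{\delta}{\lra}
 \bigoplus_{\pspot\in V^{(1)}}W(k(\pspot)).
\]
\end{thm}

\begin{proof}
The map $M$ defines a morphism of sheaves
$\bW_A^\varepsilon\to\pi_0\bW^{V,\LL}\to\bW^{V,\LL}$. Let $E$ be its
cofiber. It is invariant, and it is $Z$-local by
Theorem~\ref{thm:descent} and property~(c). Lemma~\ref{lem:small},
applied to the function fields of smooth $Z$-schemes, shows that
$E\leq-1$ over $Z$. By property~(b) we have $E=\Lambda_ZE\leq-1$. Hence
$\bW_A^\varepsilon\simeq\pi_0\bW^{V,\LL}$. Evaluating at $k$, we get
$W^\varepsilon(A,\sigma)\simeq H^0(V,\bW(\LL))=\ker\delta$.
\end{proof}

\begin{remark}
The twist is essential. For a conic, the untwisted sequence
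$W(k)\to W(F)\to\bigoplus_\pspot W(k(\pspot))$ is also exact
\cite[Theorem~6.2]{QT}. This can fail in degree $2^r$ for every
$r\geq4$, as follows from known results.

By \cite{Mer}, there is a field $k$ with $I^3k=0$ carrying a division
algebra $D$ that is a tensor product of $r$ quaternion algebras. A
product of orthogonal involutions on the factors becomes adjoint over
$F$ to an $r$-fold Pfister form $\pi$ by \cite{Bec}, and $\pi$ is
anisotropic by \cite{Kar1}. At each $\pspot\in X^{(1)}$ we have
$\pi\simeq\qf f\pi'$ with $\pi'$ nonsingular over $\OO_\pspot$. If $f$
has odd valuation, then $\pi$ is isotropic over the completion because
it represents~$1$, hence it is hyperbolic there. So all the residues of
$\pi$ vanish. If $\pi=q_F$ in $W(F)$, then $q\in I^2k$ has Clifford
invariant $0$ or $[D]$. Since $I^3k=0$, it is Witt-equivalent to a form
of dimension at most $2r+2<2^r$, a contradiction.
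\end{remark}

\section{Cohomology of the Gersten--Witt complex}
\label{sec:higher}

In this section $\sigma$ is symplectic and $n$ is divisible by~$4$. This
covers all division algebras with symplectic involution other than
quaternion algebras. Let $X$ be the Severi--Brauer variety of $A$, with
the bundles $\LL$ and $\T$ attached to $\varepsilon=-1$.

\begin{thm}\label{thm:higher}
For $0\leq p\leq n-1$, the group $H^p(X,\bW(\LL))$ is isomorphic to
\begin{itemize}
\item $W^-(A,\sigma)$, if $p=0$ or $p=n-1$;
\item the kernel of multiplication by $4$ on $W^+(A,\sigma)$, if
 $p\equiv1\bmod4$;
\item the cokernel of this map, if $p\equiv2\bmod4$.
\end{itemize}
It vanishes for the other values of $p$.
\end{thm}

Put $\bM=\bW_A^-$ and $\bN=\bW_A^+$. Over $X$, Morita equivalence gives
$\bM\simeq\bW(\LL)$, as in \cite[Proposition~3.2]{QT}, and $\bN=0$. We
compute $G=\Gamma_X\bM$, first over $Z$ and then over $k$, and we
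compare the result with the cohomology of $X$.

\subsection{Conic bundles}
We need the five-term sequences of \cite{QT} in families. Let $Q$ be a
quaternion Azumaya algebra over a smooth scheme $S$, with its
conjugation involution. Let $f\colon C\to S$ be its conic. The line
bundle attached to $Q$ in Section~\ref{sec:small} is the relative
canonical bundle $\omega$. On smooth $S$-schemes, scalar extension and
the trace form define maps $e\colon\bW\to\bW_Q^+$ and
$s\colon\bW_Q^+\to\bW$.

\begin{lem}\label{lem:conic}
The map $e$ is surjective, $s$ is injective, and $es=4$. There are
$\bW$-linear isomorphisms
\[
 f_*\bW(\omega)\simeq\bW_Q^-,\quad R^1f_*\bW(\omega)\simeq\ker e,\quad
 f_*\bW\simeq\coker s,\quad R^1f_*\bW\simeq\bW_Q^-,
\]
and the other higher direct images vanish.
\end{lem}

\begin{proof}
Once the maps are defined, the assertions concern henselian local rings
$R$. By a limit argument, we may assume that $R$ is a henselization of a
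smooth variety over the prime field. Then $R$ is the henselization at
the origin of an affine space over its residue field $\kappa$, and $Q_R$
is extended from $\kappa$. We are thus dealing with stalks of invariant
sheaves over $\kappa$, and everything can be checked over fields.

This already shows that $R^if_*$ vanishes for $i\geq2$, so the two
sheaves $R^1f_*$ are associated with the groups $W^1$ of the conic. The
maps in degree~$0$ are $M$ and $f^*$. Those in degree~$1$ are the
transfers induced, through Grothendieck--Serre duality, by $Rf_*$ and by
its composition with the Morita equivalence. Over a field, they are the
sums of the local transfers given by the residues of a differential,
as in \cite[Section~5]{QT}; see also \cite{Xie}. If $Q$ is a division
algebra, the assertions are then \cite[Lemma~4.2, Theorems~6.1
and~6.2]{QT}. If $Q$ is split, they are the exact sequence of Milnor and
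Scharlau for $\PP^1$. Finally, $\bW_Q^+$ is generated by $\qf1$, and
$es\qf1=e(n_Q)=4\qf1$ because the entries of $n_Q$ are reduced norms.
\end{proof}

For $j\geq0$, put $G_j=\tau_{\geq-4j-3}\tau_{\leq-4j}G$.

\begin{prop}\label{prop:overZ}
Over $Z$, there are equivalences $G_j\simeq(\bN\md4)[-4j-3]$.
\end{prop}

\begin{proof}
The endomorphisms of the tautological ideal on $Z$ form a quaternion
algebra $Q$. Morita equivalence identifies $\bM$ and $\bN$ over $Z$ with
the twists of $\bW_Q^-$ and $\bW_Q^+$ by one and the same line bundle
$\N$. Twist Lemma~\ref{lem:conic} by $\N$, so that now
$e\colon\bW(\N)\to\bN$ and $s\colon\bN\to\bW(\N)$. Since $A$ splits on
$C$, the functor $\Gamma_X$ kills $Rf_*\bW(\omega\otimes\N)$ and
$Rf_*\bW(\N)$. Each of them has two cohomology sheaves, whence
\[
 \Gamma_X(\ker e)\simeq G[2]\quad\text{and}\quad
 \Gamma_X(\coker s)\simeq G[-2].
\]
The natural map $\ker e\to\coker s$ has the same cofiber as
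$es\colon\bN\to\bN$: both are the cofiber of
$\ker e\oplus\bN\to\bW(\N)$. This cofiber is $\bN\md4$. It vanishes over
$X$, so $\Gamma_X$ does not change it. We obtain an exact triangle
$G[2]\to G[-2]\to\bN\md4$, or equivalently
\[
 (\bN\md4)[-3]\lra G\lra G[-4].
\]
The left term lies in degrees $[-3,-2]$. As $G\leq0$, the triangle shows
that $G\leq-2$, hence $G[-4]\leq-6$. Its outer terms are therefore
$\tau_{\geq-3}G$ and $\tau_{\leq-4}G$. The result follows by induction
on~$j$.
\end{proof}

\subsection{Descent to the base field}

\begin{lem}\label{lem:maps}
For a sheaf $E\geq0$, every map $E\to\bN\md4$ over $Z$ is homotopic to
the restriction of a map defined over $k$.
\end{lem}

\begin{proof}
Let $H$ be the sheaf of mapping spectra from $E$ to $\bN\md4$. We have
$H\leq1$. Like $\bN\md4$, the sheaf $H$ is invariant, vanishes over $X$,
and is $Z$-local (Theorem~\ref{thm:descent}). It suffices to show that
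the cofiber $H'$ of $H\to H^Z$ satisfies $H'\leq-1$. As $H'$ is
invariant and $Z$-local, we may check this on a function field $\ell$
over which $A$ has small index.

Let $O\subset Z_\ell$ be the affine space of Lemma~\ref{lem:small}, and
let $T$ be its complement. The composition
$H(\ell)\to H(Z_\ell)\to H(O)$ is an equivalence, so $H'(\ell)$ is the
spectrum of sections of $H$ with support in $T$. The algebra $A$ splits
over the henselizations at the generic points of $T$, so the sheaves
$\pi_iH$ have no local cohomology at these points. Their Cousin
complexes show that $H_T^p(Z_\ell,\pi_iH)=0$ for $p\leq1$. Since
$H\leq1$, the homotopy groups of $H'(\ell)$ vanish above degree $-1$.
\end{proof}

Let $\check H^p$ denote the homotopy group of $(\Lambda_X\bM)(k)$ in
degree $-p$.

\begin{prop}\label{prop:cech}
For $p\geq1$, the group $\check H^p$ is the kernel of $4$ on
$W^+(A,\sigma)$ if $p\equiv1\bmod4$, its cokernel if $p\equiv2\bmod4$,
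and zero otherwise.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:maps}, the equivalences of
Proposition~\ref{prop:overZ} come from maps
$G_j\to(\bN\md4)[-4j-3]$ over $k$. Their targets are $Z$-local, so
property~(b) gives $\Lambda_ZG_j\simeq(\bN\md4)[-4j-3]$. On the other
hand, $\bM$ is $Z$-local by Theorem~\ref{thm:descent}, and so is
$\Lambda_X\bM$ by property~(c). Hence $G=\Lambda_ZG$. Applying
$\Lambda_Z$ to the Postnikov tower of $G$, we obtain a filtration of $G$
with quotients $(\bN\md4)[-4j-3]$, whose remainder after the $j$th step
is $\leq-4j-4$. These quotients lie in degrees $[-4j-3,-4j-2]$, so all
the connecting maps vanish on homotopy groups. It remains to note that
$\check H^p=\pi_{-p-1}G(k)$ for $p\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}
The case $p=0$ is Theorem~\ref{thm:purity}. In general
$H^p(X,\bW(\LL))$ is the homotopy group of $\bM^X(k)$ in degree $-p$.
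The lowest homotopy sheaf of $\bM^X$ is $\bF=\pi_{1-n}\bM^X$.

The projection $X\times X\to X$ is the projective bundle of $\T^\vee$,
which has even rank $n$. For such a bundle, the direct images of $\bW$
are $\bW$ in degree $0$ and $\bW(\det\T)$ in degree $n-1$, and the
others vanish \cite{Fas}. Here $\det\T\simeq\LL^{\otimes n/2}$ is a
square. Hence, over $X$, the cofiber of $\bM\to\bM^X$ is $\bF[1-n]$, and
$\bF\simeq\bW(\LL)$. As $\bM^X$ is $X$-local, we get an exact triangle
\[
 \Lambda_X\bM\lra\bM^X\lra(\Lambda_X\bF)[1-n].
\]
The two pull-back maps $\bF(X)\to\bF(X\times X)$ are bijective because
$\bF$ is invariant, and both are inverse to restriction to the diagonal.
Therefore
\[
 \pi_0(\Lambda_X\bF)(k)=\bF(X)\simeq H^0(X,\bW(\LL))\simeq W^-(A,\sigma).
\]
The triangle now yields $H^p(X,\bW(\LL))\simeq\check H^p$ for
$p\leq n-2$, and an exact sequence
\[
 \check H^{n-1}\lra H^{n-1}(X,\bW(\LL))\lra W^-(A,\sigma)\lra\check H^n.
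\]
Its outer terms vanish by Proposition~\ref{prop:cech}, since $4$ divides
$n$. The same proposition gives the groups for $1\leq p\leq n-2$. \qed

\begin{thebibliography}{BGPW}

\bibitem[BH]{BH} T.~Bachmann and M.\,J.~Hopkins, \emph{$\eta$-periodic
motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem[Bal]{Bal} P.~Balmer, \emph{Witt groups}, in: Handbook of
$K$-theory, Springer, 2005, 539--576.

\bibitem[BGPW]{BGPW} P.~Balmer, S.~Gille, I.~Panin and C.~Walter,
\emph{The Gersten conjecture for Witt groups in the equicharacteristic
case}, Doc. Math. \textbf{7} (2002).

\bibitem[BW]{BW} P.~Balmer and C.~Walter, \emph{A Gersten--Witt spectral
sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{35} (2002), 127--152.

\bibitem[Bec]{Bec} K.\,J.~Becher, \emph{A proof of the Pfister factor
conjecture}, Invent. Math. \textbf{173} (2008).

\bibitem[Bei]{Bei} A.\,A.~Beilinson, \emph{Coherent sheaves on $\PP^n$
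and problems in linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem[CHK]{CHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn,
\emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun.
\textbf{16} (1997).

\bibitem[Fas]{Fas} J.~Fasel, \emph{The projective bundle theorem for
$\mathbf I^j$-cohomology}, J. $K$-Theory \textbf{11} (2013).

\bibitem[FH]{FH} J.~Fasel and O.~Haution, \emph{The stable Adams
operations on Hermitian $K$-theory}, arXiv:2005.08871.

\bibitem[Gil]{Gil} S.~Gille, \emph{A Gersten--Witt complex for hermitian
Witt groups of coherent algebras over schemes}, I, Compos. Math.
\textbf{143} (2007); II, J. $K$-Theory \textbf{4} (2009).

\bibitem[GP]{GP} S.~Gille and I.~Panin, \emph{On the Gersten conjecture
for hermitian Witt groups}, arXiv:2201.10715.

\bibitem[HK]{HK} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation
lemma for finite fields}, J. reine angew. Math. \textbf{759} (2020).

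\bibitem[Kar1]{Kar1} N.\,A.~Karpenko, \emph{Hyperbolicity of orthogonal
involutions}, with an appendix by J.-P.~Tignol, Doc. Math., Extra Volume
Suslin (2010), 371--392.

\bibitem[Kar2]{Kar2} N.\,A.~Karpenko, \emph{Hyperbolicity of unitary
involutions}, Sci. China Math. \textbf{55} (2012).

\bibitem[Mer]{Mer} A.\,S.~Merkurjev, \emph{Simple algebras and quadratic
forms}, Math. USSR-Izv. \textbf{38} (1992).

\bibitem[Mor]{Mor} F.~Morel, \emph{The stable $\mathbb A^1$-connectivity
theorems}, $K$-Theory \textbf{35} (2005).

\bibitem[Par]{Par} R.~Parimala, \emph{Witt groups of conics, elliptic,
and hyperelliptic curves}, J. Number Theory \textbf{28} (1988).

\bibitem[Pf]{Pf} A.~Pfister, \emph{Quadratic lattices in function fields
of genus $0$}, Proc. London Math. Soc. (3) \textbf{66} (1993).

\bibitem[Pum]{Pum} S.~Pumpl\"un, \emph{The Witt group of symmetric
bilinear forms over a Brauer--Severi variety with values in a line
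bundle}, $K$-Theory \textbf{18} (1999).

\bibitem[QT]{QT} A.~Qu\'eguiner-Mathieu and J.-P.~Tignol, \emph{Witt
groups of Severi--Brauer varieties and of function fields of conics},
\'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article No.~4.

\bibitem[Sch]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms},
Grundlehren Math. Wiss. \textbf{270}, Springer, 1985.

\bibitem[Schl]{Schl} M.~Schlichting, \emph{Hermitian $K$-theory, derived
equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra
\textbf{221} (2017).

\bibitem[Wal]{Wal} C.~Walter, \emph{Grothendieck--Witt groups of
projective bundles}, preprint, 2003.

\bibitem[Xie]{Xie} H.~Xie, \emph{Witt groups of smooth projective
quadrics}, Adv. Math. \textbf{346} (2019).

\end{thebibliography}

\end{document}
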